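\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exam}[defn]{Example}
\newtheorem{ques}[defn]{Question}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{coro}[defn]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbk}{\mathbb{K}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\eend}{End}

\title[From one chaotic pair to a scrambled Cantor set]{From one chaotic pair to a scrambled Cantor set for endomorphisms of completely metrizable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

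\begin{document}

\begin{abstract}
Jiang and Li proved that a continuous endomorphism of a completely metrizable group is distributionally chaotic of type $2$ as soon as it has one chaotic pair of that type. We show that such a pair forces uniform chaos of type $1\frac12$, and that it does not force type $1$. We remove the extra hypothesis from their theorems on mean Li-Yorke chaos. We prove that one pair of type $1$ yields a scrambled Cantor set of type $1$ if the group is non-archimedean or amenable as a discrete group. The corresponding statement for extreme chaos holds for endomorphisms that preserve boundedness and fails in general. Finally, we construct a densely Li-Yorke chaotic operator on Hilbert space with no dense irregular manifold, which answers a question of Bernardes, Bonilla, M\"uller and Peris.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $T$ be a continuous self-map of a metric space $(X,d)$. The notions of chaos that descend from the work of Li and Yorke~\cite{LY} share one pattern. One specifies which pairs are chaotic, calls a set scrambled if every two of its points form a chaotic pair, and calls $T$ chaotic if it has an uncountable scrambled set. A pair $(x,y)$ is Li-Yorke chaotic if the sequence $d(T^nx,T^ny)$ has lower limit zero and positive upper limit. It is mean Li-Yorke chaotic if the Ces\`aro means of this sequence behave in the same way.

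Distributional chaos goes back to Schweizer and Sm\'\i tal~\cite{SS}. Write $F(r)$ and $F^*(r)$ for the lower and upper density of $\{n\colon d(T^nx,T^ny)\le r\}$. A pair with $F^*(0^+)=1$ is distributionally chaotic
\begin{itemize}
\item of type $2$ if $F(0^+)<1$;
\item of type $1\frac12$ if $F(0^+)=0$;
\item of type $1$ if $F(r)=0$ for some $r>0$.
\end{itemize}
Type $1\frac12$ is due to Downarowicz and Lacroix~\cite{DL}, who point out that it is strictly stronger than type $2$ for general systems. A scrambled set of type $1\frac12$ is called uniform if $F(r)\to0$ as $r\to0$ uniformly over its pairs.

For linear operators these kinds of chaos are detected by a single vector~\cite{BBMP11,BBMP13,BBMP15,BBP20}, and on Banach spaces types $1$ and $2$ coincide~\cite[Theorem~2]{BBPW}. Jiang and Li~\cite{JL} discovered that much of this theory needs no linear structure. For a continuous endomorphism of a completely metrizable group they proved that one chaotic pair implies chaos, both in the sense of Li and Yorke and in the distributional sense of type $2$. They obtained the same conclusion for mean Li-Yorke chaos when the metric is bounded or the endomorphism is Lipschitz. They also treated the extreme versions of these three notions, in which orbits move unboundedly far apart in a given pseudometric. For type $1$, their theorem on groups \cite[Theorem~5.28]{JL} covers only extreme chaos and starts from a dense set of irregular points. The later work known to us, such as \cite{AS,LL,LWZ,Sa}, stays within linear dynamics.

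The obstacle to high densities in groups is the lack of scalars. If the orbit of a vector $y$ is large most of the time, then the orbits of $h+y,\dots,h+Ly$ are mostly far from each other, so one of them is mostly far from zero. In a group the triangle inequality only says that, at each of these times, one of $h$ and $hy$ is far from the identity, and half of the density is lost. We replace scalar multiples by a decreasing chain of subgroups attached to a proximal point, all with the same closure. At a typical time these subgroups either become negligible or contain many well separated elements.

Section~\ref{sec:pre} fixes the notation and introduces this chain. In Section~\ref{sec:mean} a short argument removes the hypothesis on the metric or the endomorphism from \cite[Theorems~4.15 and~4.23]{JL}.

Section~\ref{sec:dc} contains the main results. In every completely metrizable group, one pair of type $2$ yields a Cantor set that is uniformly scrambled of type $1\frac12$ (Theorem~\ref{thm:half}). There is also a dense version (Theorem~\ref{thm:half-dense}). These strengthen \cite[Theorems~5.19 and~5.17]{JL}. One pair of type $1$ yields a scrambled Cantor set of type $1$ if the group is non-archimedean or amenable as a discrete group (Theorems~\ref{thm:dc1-dense} and~\ref{thm:dc1}). This covers all abelian and solvable groups and all closed subgroups of the permutation group of $\bbz$. We have not been able to decide the case of arbitrary groups. For extreme chaos of type $1$, one pair suffices in every group if the endomorphism preserves boundedness (Theorem~\ref{thm:ext}), and it does not suffice in general (Example~\ref{ex:ext}).

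Section~\ref{sec:lin} shows that two further strengthenings fail even for linear operators. Type $1\frac12$ cannot be replaced by type $1$ in Theorem~\ref{thm:half} (Example~\ref{ex:frechet}), and dense scrambled sets cannot in general be chosen to be subspaces (Theorem~\ref{thm:hilbert}). The latter result answers the question of Bernardes, Bonilla, M\"uller and Peris~\cite{BBMP15} whether every densely Li-Yorke chaotic operator has a dense irregular manifold. Arbieto and Saavedra restate this question in \cite[Question~2.18]{AS} and give a negative answer for sequences of operators. Our example is a single operator on Hilbert space.

\section{Preliminaries}\label{sec:pre}

We write $\bbn=\{1,2,\dots\}$ and $\bbn_0=\bbn\cup\{0\}$.

\subsection{Topological groups}
Throughout, $G$ is a completely metrizable group with identity $e$ and a left-invariant compatible metric $d$, and $\rho$ is a left-invariant continuous pseudometric on $G$. We put $|g|=d(g,e)$ and $\rho(g)=\rho(g,e)$. Both functions are subadditive and invariant under inversion. We call a group \emph{amenable} if it is amenable as a discrete group. The group $G$ is \emph{non-archimedean} if its open subgroups form a base at $e$. It then has a left-invariant compatible ultrametric.

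Let $\eend(G)$ be the set of continuous endomorphisms of $G$, and let $T\in\eend(G)$. Since $d(T^nx,T^ny)=|T^n(x^{-1}y)|$, and similarly for $\rho$, a pair $(x,y)$ is chaotic in any of our senses exactly when $(x^{-1}y,e)$ is.

We say that scrambled sets of some kind are \emph{abundant} if, for every sequence $(O_j)_j$ of nonempty open sets, there are Cantor sets $C_j\subset O_j$ whose union is scrambled of that kind. For separable $G$ this gives a dense scrambled set. As in \cite{JL}, such sets come from Mycielski's theorem.

\begin{lem}\label{lem:myc}
Let $R\subset G\setminus\{e\}$ be residual in $G$. For every sequence $(O_j)_j$ of nonempty open sets there are Cantor sets $C_j\subset O_j$ such that $x^{-1}y\in R$ for all distinct $x,y\in\bigcup_jC_j$.
\end{lem}
\begin{proof}
As $G\setminus\{e\}$ is dense, $G$ has no isolated points. The map $(x,y)\mapsto x^{-1}y$ is continuous and open, so the preimage of $R$ is residual in $G\times G$. Apply Mycielski's theorem~\cite{My}, in the form of \cite[Theorem~2.2]{JL}, to this preimage.
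\end{proof}

Conversely, abundance implies that the points $g$ with $(g,e)$ chaotic are dense, because every nonempty open set contains a set $O_1^{-1}O_2$ with $O_1,O_2$ nonempty and open.

\subsection{Distribution functions}
For $g\in G$ and $r>0$ put
\[
F_N^\rho(g,r)=\frac1N\card\{1\le n\le N\colon\rho(T^ng)\le r\},\qquad
F^\rho(g,r)=\liminf_{N\to\infty}F^\rho_N(g,r).
\]
We omit the superscript when $\rho=d$, and we write $F^*(g,r)=\limsup_NF_N(g,r)$. These limits do not change when $g$ is replaced by $Tg$.

A point $g$ is \emph{proximal} if $\liminf_n|T^ng|=0$, \emph{distributionally proximal} if $F^*(g,0^+)=1$, and \emph{distributionally asymptotic} if $F(g,0^+)=1$. The proximal points form a $G_\delta$ set, and so do the points with $F^*(g,0^+)\ge c$ for a given $c$. The distributionally asymptotic points form a subgroup.

In the terminology of \cite{JL}, $g$ is \emph{distributionally semi-irregular of type $i$} if $(g,e)$ is a chaotic pair of type $i$. It is \emph{distributionally unbounded} if $F^\rho(g,M)=0$ for every $M>0$, and \emph{distributionally irregular of type $1$} if it is also distributionally proximal. A pair $(x,y)$ is \emph{distributionally extremely chaotic of type $1$} if $x^{-1}y$ is such a point. A scrambled set of type $1$ is \emph{$\delta$-scrambled} if $F(x^{-1}y,\delta)=0$ for all its distinct points $x,y$.

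\begin{lem}\label{lem:baire}
Let $r,c>0$. Suppose that for every nonempty open $O\subset G$ there are infinitely many $N$ such that $F_N^\rho(z,r)<c$ for some $z\in O$. Then $\{z\colon F^\rho(z,r)\le c\}$ is residual.
\end{lem}
\begin{proof}
For each $m$, the set $\bigcup_{N\ge m}\{z\colon F^\rho_N(z,r)<c\}$ is open and dense.
\end{proof}

\subsection{The subgroups attached to a proximal point}
For $h\in G$ let $H_0(h)$ be the subgroup generated by $\{T^nh\colon n\ge0\}$, and define
\[
H_q(h)=\bigl\langle g^{-1}T^{q!}g\colon g\in H_{q-1}(h)\bigr\rangle,\qquad q\ge1 .
\]
These groups are countable and $T$-invariant, and they decrease with $q$. The closure $\widetilde G(h)$ of $H_0(h)$ is a closed separable $T$-invariant subgroup.

\begin{lem}\label{lem:chain}
Let $h$ be proximal.
\begin{enumerate}
\item Every $g\in H_0(h)$ is proximal and satisfies $F^*(g,0^+)\ge F^*(h,0^+)$.
\item For every $p\in\bbn$ there are multiples $j_i\to\infty$ of $p$ such that $T^{j_i}g\to e$ for all $g\in H_0(h)$.
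\item Every $H_q(h)$ is dense in $\widetilde G(h)$.
\end{enumerate}
\end{lem}
\begin{proof}
Each $g\in H_0(h)$ is a word in $h,Th,T^2h,\dots$. Hence there is a continuous map $\varphi_g\colon G\to G$ with $\varphi_g(e)=e$ and $T^ng=\varphi_g(T^nh)$ for all $n$. This gives (1). If $n_i\to\infty$ and $T^{n_i}h\to e$, then $T^{n_i+s}g\to e$ for $0\le s<p$. Rounding $n_i$ up to a multiple of $p$ gives (2).

For $g\in H_{q-1}(h)$ and $m\in\bbn$ we have
\begin{equation}\label{eq:tel}
g^{-1}T^{mq!}g=\prod_{i=0}^{m-1}(T^{iq!}g)^{-1}\,T^{(i+1)q!}g\in H_q(h).
\end{equation}
By (2) these elements come arbitrarily close to $g^{-1}$. So $H_q(h)$ is dense in $H_{q-1}(h)$, and (3) follows.
\end{proof}

\section{Mean Li-Yorke chaos}\label{sec:mean}

Put $A_N^\rho(g)=\frac1N\sum_{n=1}^N\rho(T^ng)$ and $A_N=A_N^d$. A point $g$ with $\liminf_NA_N(g)=0$ is \emph{mean proximal}. It is \emph{mean semi-irregular} if moreover $\limsup_NA_N(g)>0$, and \emph{mean irregular} if moreover $\limsup_NA^\rho_N(g)=\infty$. In the latter case $(x,xg)$ is a \emph{mean Li-Yorke extremely chaotic} pair. If $g$ is mean proximal and $\limsup_NA_N(g)\ge\delta>0$, the pair is \emph{mean Li-Yorke $\delta$-chaotic}. The map $T$ is \emph{mean Li-Yorke sensitive} if, for some $\delta>0$, every point forms such a pair with points arbitrarily close to it. Extreme sensitivity is defined in the same way with extremely chaotic pairs.

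In \cite{JL} the next theorem is proved when $d$ is bounded or $T$ is Lipschitz. That hypothesis serves to produce an invariant subgroup of mean proximal points. We obtain such a subgroup by halving the averaging times, and otherwise follow \cite{JL}.

\begin{thm}\label{thm:mean}
For $T\in\eend(G)$ the following are equivalent:
\begin{enumerate}
\item there is a mean semi-irregular point;
\item there is a mean Li-Yorke chaotic pair;
\item there is a mean Li-Yorke $\delta$-scrambled Cantor set for some $\delta>0$;
\item $T$ is mean Li-Yorke sensitive;
\item the mean semi-irregular points are residual in some closed $T$-invariant subgroup.
\end{enumerate}
The same equivalences hold for mean irregular points and the extreme notions.
\end{thm}
\begin{proof}
Each assertion implies (1), and (1) implies (2). Let $x$ be mean proximal with $c=\limsup_NA_N^\rho(x)>0$. Here $\rho=d$ in the first version and $c=\infty$ in the extreme version. Choose $m_k\to\infty$ with $A_{m_k}(x)\to0$, and put $n_k=\lfloor m_k/2\rfloor$. For fixed $j$ and all $k$ with $n_k\ge j$,
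\[
A_{n_k}(T^jx)\le\frac{m_k}{n_k}A_{m_k}(x)\longrightarrow0 .
\]
By subadditivity $A_{n_k}(g)\to0$ for all $g\in H_0(x)$. So the mean proximal points form a dense $G_\delta$ subset of $\widetilde G(x)$.

The set $D=\{z\in\widetilde G(x)\colon\limsup_NA_N^\rho(z)\ge c/2\}$ is also a $G_\delta$ set. For $h\in\widetilde G(x)$ we have $A_N^\rho(T^jx)\le A_N^\rho(h)+A_N^\rho(hT^jx)$, and the left side has upper limit $c$. Thus $D$ contains $h$ or all the points $hT^jx$. Since $x$ is proximal, $D$ is dense.

The mean proximal points of $D$ therefore form a residual subset $R$ of $\widetilde G(x)$. This gives (5), and Lemma~\ref{lem:myc} gives (3). Every $g\in G$ lies in the closure of $gR$, which gives (4).
\end{proof}

\section{Distributional chaos}\label{sec:dc}

\subsection{Limits along typical times}
For $\omega$ in the space $\beta\bbn$ of ultrafilters on $\bbn$, define
\[
|g|_\omega=\lim_{n\to\omega}|T^ng|,\qquad\rho_\omega(g)=\lim_{n\to\omega}\rho(T^ng),
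\]
with values in $[0,\infty]$. These quantities are continuous in $\omega$. As functions of $g$ they are subadditive and invariant under inversion. If $S$ is the continuous extension of $n\mapsto n+1$, then $|Tg|_\omega=|g|_{S\omega}$ and $\rho_\omega(Tg)=\rho_{S\omega}(g)$.

Given integers $N_k\to\infty$, a \emph{limit measure} for $(N_k)_k$ is a weak$^*$ cluster point $\mu$ of the uniform measures on $\{1,\dots,N_k\}$. It is an $S$-invariant Radon probability measure on $\beta\bbn$. For open $\Lambda\subset\beta\bbn$,
\begin{equation}\label{eq:port}
\mu(\Lambda)>c\quad\Longrightarrow\quad\card(\Lambda\cap\{1,\dots,N_k\})>cN_k\ \text{ for infinitely many }k.
\end{equation}
We fix a limit measure $\mu$ in this subsection. A Borel set $Z$ is \emph{invariant} if it differs from $S^{-1}Z$ by a null set. This holds whenever $Z\subset S^{-1}Z$.

Let $(\nu_k)_k$ be probability measures on a countable group $H$. We call $B\subset H$ \emph{thin} for $(\nu_k)_k$ if
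\[
\lim_{k\to\infty}(\nu_k\otimes\nu_k)\{(w,w')\colon w^{-1}w'\in B\}=0.
\]
The following fact about random walks is standard.

\begin{lem}\label{lem:walk}
Every countable group $H$ carries a sequence $(\nu_k)_k$ for which all subgroups of infinite index are thin.
\end{lem}
\begin{proof}
Let $\nu$ be a symmetric probability measure of full support with $\nu(e)\ge1/2$, and let $\nu_k=\nu^{*k}$. For a subgroup $B$, convolution with $\nu$ is an operator $P$ on $\ell^2(H/B)$ with $0\le P\le I$. The probability in question equals $\|P^k\mathbf 1_{\{B\}}\|^2$. By the spectral theorem, $P^k$ converges strongly to the projection onto the fixed vectors of $P$. These are constant functions by strict convexity, so they vanish if $H/B$ is infinite.
\end{proof}

\begin{lem}\label{lem:sep}
Let $h$ be proximal, let $(\nu_k)_k$ be probability measures on $H_q(h)$, and let $Z$ be invariant. Let either $B_\omega=\{g\colon|g|_\omega\le\gamma\}$ for a fixed $\gamma\ge0$, or $B_\omega=\{g\colon\rho_\omega(g)<\infty\}$. Suppose that $B_\omega\cap H_q(h)$ is thin for almost every $\omega\in Z$. Then, for $L\in\bbn$ and $\eps>0$, every neighborhood of $e$ contains $w_1,\dots,w_L\in H_q(h)$ with
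\begin{equation}\label{eq:sep}
\mu\{\omega\in Z\colon w_l^{-1}w_{l'}\in B_\omega\text{ for some }l\ne l'\}<\eps .
\end{equation}
If $\gamma=0$, the conclusion also holds with some $\gamma'>0$ in place of $\gamma$, where $\gamma'$ does not depend on the neighborhood.
\end{lem}
\begin{proof}
Choose the $w_l$ independently with law $\nu_k$. By dominated convergence the expectation of the measure in \eqref{eq:sep} tends to zero, so some choice satisfies \eqref{eq:sep}. If $\gamma=0$, the same choice works for a small $\gamma'>0$, by continuity of $\mu$ from above. Since $\mu$ and $Z$ are invariant, replacing every $w_l$ by $T^jw_l$ does not change these measures. Now use Lemma~\ref{lem:chain}\,(2).
\end{proof}

We say that $T$ \emph{preserves $\rho$-boundedness} if it maps $\rho$-bounded sets to $\rho$-bounded sets. This is the case if $T$ is Lipschitz for $\rho$.

\begin{lem}\label{lem:dich}
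Let $K_\omega=\{g\colon|g|_\omega=0\}$. If $T$ preserves $\rho$-boundedness, we may instead take $K_\omega=\{g\colon\rho_\omega(g)<\infty\}$. For $h\in G$ put
\[
\Omega_q(h)=\{\omega\colon H_q(h)\subset K_\omega\},\qquad Z(h)=\beta\bbn\setminus\bigcup_q\Omega_q(h).
\]
These sets are invariant, and $\Omega_q(h)$ increases with $q$. For almost every $\omega\in Z(h)$ and every $q$, the subgroup $K_\omega\cap H_q(h)$ has infinite index in $H_q(h)$.
\end{lem}
\begin{proof}
The first assertion holds because the groups $H_q=H_q(h)$ decrease and are $T$-invariant. In both cases $K_\omega$ is a subgroup with $TK_\omega\subset K_\omega$; in the first case this is due to the continuity of $T$. So $\{\omega\colon g\in K_\omega\}$ is contained in its preimage under $S$, which is $\{\omega\colon Tg\in K_\omega\}$, and these sets have the same measure. Hence, for almost every $\omega$,
\[
g\in K_\omega\iff Tg\in K_\omega\qquad\text{for all }g\in H_0 .
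\]
For such $\omega$, the map $T$ induces an injection of the coset space $H_q/(K_\omega\cap H_q)$ into itself. If this space is finite, then $T^{r!}$ acts trivially on it for some $r>q$. Then $g^{-1}T^{r!}g\in K_\omega$ for all $g\in H_q$. It follows that $H_r\subset K_\omega$, so $\omega\notin Z(h)$.
\end{proof}

\subsection{Distributional chaos of type \texorpdfstring{$1\frac12$}{1 1/2} for continuous endomorphisms}
We first find points near $e$ whose orbits are large during most of an initial time interval.

\begin{lem}\label{lem:exc}
Let $x$ be proximal and not distributionally asymptotic, and let $0<\eps<1$. Then there are $\delta_0>0$, points $y_k\to e$ and integers $N_k\to\infty$ with $F_{N_k}(y_k,\delta_0)<\eps$.
\end{lem}
\begin{proof}
Let $c=F(x,0^+)<1$, and choose $\delta_0$ with $1-F(x,\delta_0)>(1-\eps)(1-c)$. Fix $0<r<\delta_0$. Replacing $x$ by a point of its orbit, we may assume that $|x|\le r$. Since $F(x,r)\ge c$, there is $N$ with
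\[
1-F_N(x,\delta_0)>(1-\eps)\bigl(1-F_N(x,r)\bigr).
\]
Split $\{1\le n\le N\colon|T^nx|>r\}$ into maximal intervals. On one of them, say $[j+1,j+N']$, the proportion of times with $|T^nx|>\delta_0$ exceeds $1-\eps$. The point $y=T^jx$ then satisfies $|y|\le r$ and $F_{N'}(y,\delta_0)<\eps$. Letting $r\to0$ gives the two sequences. We have $N_k\to\infty$ because $T^ny_k\to e$ for every fixed $n$.
\end{proof}

The main step moves these points from $e$ into an arbitrary open set with little loss of density.

\begin{prop}\label{prop:half}
Suppose that the proximal points are dense in $G$ and that one of them is not distributionally asymptotic. Then for every $\eps>0$ there is $\delta>0$ such that $\{z\colon F(z,\delta)\le\eps\}$ is residual.
\end{prop}
\begin{proof}
Let $0<\eps<1$. We prove the statement with $5\eps$ in place of $\eps$. Take $\delta_0$, $y_k$ and $N_k$ from Lemma~\ref{lem:exc}, a limit measure $\mu$ for $(N_k)_k$, and an integer $L>1/\eps$. We use Lemma~\ref{lem:dich} with $K_\omega=\{g\colon|g|_\omega=0\}$.

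\emph{Choice of $\delta$.} Choose proximal points $h_1,\dots,h_r$ for which the measure of $Z=\bigcup_iZ(h_i)$ is less than $\eps$ away from its supremum over all finite families of proximal points. Then $\mu(Z(h)\setminus Z)<\eps$ for every proximal $h$. Choose $q$ such that
\[
E_1=\bigcup_{i=1}^r\bigl(\beta\bbn\setminus(Z(h_i)\cup\Omega_q(h_i))\bigr)
\]
has measure less than $\eps$. By Lemmas~\ref{lem:walk}--\ref{lem:dich} there is $\delta\in(0,\delta_0/2)$ such that every neighborhood of $e$ contains points $w_{i,l}\in H_q(h_i)$, for $1\le i\le r$ and $1\le l\le L$, for which
\[
E_2=\bigcup_{i=1}^r\bigl\{\omega\in Z(h_i)\colon|w_{i,l}^{-1}w_{i,l'}|_\omega\le2\delta\text{ for some }l\ne l'\bigr\}
\]
has measure less than $\eps$.

\emph{A finite family in a given open set.} Let $O$ be nonempty and open, and let $h\in O$ be proximal. For large $q'$ the set $E_3=\beta\bbn\setminus(Z\cup\Omega_{q'}(h))$ has measure less than $\eps$. By Lemma~\ref{lem:chain}\,(3) there is $a\in H_{q'}(h)\cap O$. Take the $w_{i,l}$ so close to $e$ that
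\[
W_\ell=a\,w_{1,l_1}\cdots w_{r,l_r}\in O\qquad\text{for all }\ell=(l_1,\dots,l_r)\in\{1,\dots,L\}^r .
\]
Let $\Lambda$ be the open set of all $\omega$ with at least one of the following properties:
\begin{enumerate}
\item[(a)] $|W_\ell|_\omega<\delta$ for every $\ell$;
\item[(b)] there is $i$ such that $|W_\ell^{-1}W_{\ell'}|_\omega>2\delta$ whenever $\ell$ and $\ell'$ differ exactly in the $i$-th entry.
\end{enumerate}
Let $\omega\notin E_1\cup E_2\cup E_3$. If $\omega\notin Z$, then $a$ and all the $w_{i,l}$ lie in $K_\omega$, so (a) holds. If $\omega\in Z$, take the largest $i$ with $\omega\in Z(h_i)$. For $\ell,\ell'$ as in (b) we have
\[
W_\ell^{-1}W_{\ell'}=s^{-1}\,w_{i,l_i}^{-1}w_{i,l_i'}\,s,\qquad s=w_{i+1,l_{i+1}}\cdots w_{r,l_r}\in K_\omega ,
\]
so (b) holds. Therefore $\mu(\Lambda)>1-3\eps$.

\emph{Averaging.} By \eqref{eq:port}, there are infinitely many $k$ such that all the points $y_kW_\ell$ lie in $O$ and more than $(1-4\eps)N_k$ integers $n\le N_k$ satisfy both $n\in\Lambda$ and $|T^ny_k|>\delta_0$. Fix such an $n$, and consider the inequality $|T^n(y_kW_\ell)|\le\delta$. In case (a) it holds for no $\ell$. In case (b) it cannot hold for two indices that differ exactly in the $i$-th entry, so it holds for a proportion at most $1/L$ of them. Averaging over $\ell$, we find $\ell$ with $F_{N_k}(y_kW_\ell,\delta)<5\eps$. Lemma~\ref{lem:baire} completes the proof.
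\end{proof}

\begin{thm}\label{thm:half-dense}
For $T\in\eend(G)$ the following are equivalent:
\begin{enumerate}
\item the distributionally semi-irregular points of type $2$ are dense;
\item the distributionally proximal points are dense, and some point is not distributionally asymptotic;
\item there are $\delta_m>0$ such that the distributionally proximal points $z$ with $F(z,\delta_m)\le1/m$ for all $m\in\bbn$ form a residual set;
\item uniformly scrambled sets of type $1\frac12$ are abundant.
\end{enumerate}
\end{thm}
\begin{proof}
The implications (4)$\Rightarrow$(1)$\Rightarrow$(2) are immediate, and (3)$\Rightarrow$(4) is Lemma~\ref{lem:myc}.

(2)$\Rightarrow$(3). The distributionally proximal points are residual. The distributionally asymptotic points form a proper subgroup, which is disjoint from one of its translates and so is not residual. Hence some proximal point is not distributionally asymptotic. Apply Proposition~\ref{prop:half} with $\eps=1/m$ for each $m$.
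\end{proof}

\begin{thm}\label{thm:half}
For $T\in\eend(G)$ the following are equivalent:
\begin{enumerate}
\item there is a distributionally semi-irregular point of type $2$;
\item there is a distributionally chaotic pair of type $2$;
\item there is a Cantor set that is uniformly scrambled of type $1\frac12$;
\item the restriction of $T$ to some closed separable invariant subgroup satisfies the assertions of Theorem~\ref{thm:half-dense}.
\end{enumerate}
\end{thm}
\begin{proof}
Only (1)$\Rightarrow$(4) needs an argument. If $x$ is as in (1), then $\widetilde G(x)$ satisfies Theorem~\ref{thm:half-dense}\,(2) by Lemma~\ref{lem:chain}\,(1).
\end{proof}

The proposition also applies to the weaker type $2\frac12$ of \cite{HRR}, which is defined by $F(0^+)<F^*(0^+)$.

\begin{coro}
If $T\in\eend(G)$ has a chaotic pair of type $2\frac12$, then it has a scrambled Cantor set of type $2\frac12$.
\end{coro}
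\begin{proof}
Let $F(x,0^+)<F^*(x,0^+)=c$. Then $x$ is proximal and not distributionally asymptotic. By Lemma~\ref{lem:chain}\,(1) and Proposition~\ref{prop:half}, the points $z$ with $F(z,0^+)=0$ and $F^*(z,0^+)\ge c$ are residual in $\widetilde G(x)$. Apply Lemma~\ref{lem:myc}.
\end{proof}

\subsection{Distributional chaos of type \texorpdfstring{$1$}{1} for continuous endomorphisms}
For type $1$ the separation constant must not depend on $\eps$. We therefore need an analogue of Lemma~\ref{lem:dich} at a fixed positive scale. It rests on three known theorems.
\begin{itemize}
\item \emph{Bogolyubov's lemma for amenable groups} (see \cite[Theorem~5.1]{CP}). If $B\subset H$ has positive measure for a left-invariant mean on $H$, then there are a homomorphism $\pi\colon H\to U(n)$ and an open identity neighborhood $V\subset U(n)$ with $\pi^{-1}(V)\subset(BB^{-1})^2$.
\item \emph{The Tits alternative} \cite{Ti}. A subgroup of $GL_n(\mathbb C)$ without nonabelian free subgroups is virtually solvable.
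\item \emph{Jaworski's theorem} \cite{Ja}. If $\tau$ is an ergodic automorphism of a compact metrizable group, then $\{g\colon\tau^ng\to e\}$ is dense in the group.
\end{itemize}

\begin{lem}\label{lem:bohr}
Every countable group $H$ carries a sequence $(\nu_k)_k$ with the following property. Let $B=B^{-1}\subset H$ be a set that is not thin, and suppose that $H$ is amenable or that $B$ is a subgroup. Then there are a compact Lie group $\Gamma$ with abelian identity component, a homomorphism $\pi\colon H\to\Gamma$ and an open identity neighborhood $V\subset\Gamma$ with $\pi^{-1}(V)\subset B^4$.
\end{lem}
\begin{proof}
If $H$ is not amenable, take the sequence of Lemma~\ref{lem:walk}. Then $B$ is a subgroup of finite index. We let $\Gamma$ be the finite quotient of $H$ by the normal core of $B$, and $V=\{e\}$.

If $H$ is amenable, let $\nu_k$ be uniform on $\Phi_k$, where $(\Phi_k)_k$ is a right F\o lner sequence. Since $B$ is symmetric and not thin, there are $c>0$ and $w_k\in\Phi_k$ such that $\card(\Phi_k^{-1}w_k\cap B)\ge c\card(\Phi_k)$ for infinitely many $k$. The sets $\Phi_k^{-1}w_k$ form a left F\o lner sequence, so $B$ has positive measure for some left-invariant mean. Take $\pi$ from Bogolyubov's lemma and let $\Gamma=\overline{\pi(H)}$. The amenable group $\pi(H)$ is virtually solvable by the Tits alternative. So the identity component of $\Gamma$ is a compact connected solvable Lie group, and hence is abelian.
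\end{proof}

The chain condition in the next proof is proved by the method of Kitchens and Schmidt~\cite{KS}.

\begin{lem}\label{lem:compact}
Let $\Gamma$ be a compact Lie group with abelian identity component $\Gamma^0$, and let $\sigma$ be the left shift on $\Gamma^{\bbn_0}$. Let $Y_q\supset Y_{q+1}\supset\cdots$ be closed subgroups with $\sigma Y_r\subset Y_r$. Suppose that, for $r>q$, the group $Y_r$ is topologically generated by $\{g^{-1}\sigma^{r!}g\colon g\in Y_{r-1}\}$. Then, for large $r$, the elements $(g_n)_n\in Y_r$ with $g_n\to e$ are dense in $Y_r$.
\end{lem}
\begin{proof}
We first show that every decreasing sequence $(Y_r)_r$ of closed $\sigma$-invariant subgroups is eventually constant. The closed subgroups
\[
\Gamma_{n,r}=\{g_n\colon g\in Y_r,\ g_0=\dots=g_{n-1}=e\}
\]
of $\Gamma$ decrease in both $n$ and $r$. Closed subgroups of $\Gamma$ satisfy the descending chain condition, so some $\Gamma_{n_0,r_0}$ is minimal among them. Then $\Gamma_{n,r}$ is constant for $n\ge n_0$ and $r\ge r_0$. After increasing $r_0$ to take care of the finitely many $n<n_0$, we have $\Gamma_{n,r}=\Gamma_{n,r_0}$ for all $n$ and all $r\ge r_0$. By induction on $n$, every element of $Y_{r_0}$ then agrees with an element of $Y_r$ in the first $n$ coordinates. Hence $Y_r=Y_{r_0}$.

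Let $Y$ be the eventual value of the given sequence. By the telescoping identity used in \eqref{eq:tel}, $(Y,\sigma)$ has the following property:
\begin{itemize}
\item[($*$)] for every $n\in\bbn$, the elements $g^{-1}\sigma^ng$ generate a dense subgroup.
\end{itemize}
By the chain condition there is $p$ such that $Y'=\sigma^pY$ satisfies $\sigma Y'=Y'$. Then $Y'$ has property ($*$), and $Y=Y'\cdot(Y\cap\ker\sigma^p)$. So it suffices to prove the conclusion for $Y'$.

Let $\widehat Y$ be the group of all $g\in\Gamma^{\bbz}$ with $(g_{n-k})_{n\ge0}\in Y'$ for every $k\ge0$. The shift $\tau$ is an automorphism of $\widehat Y$. Each map $g\mapsto(g_{n-k})_{n\ge0}$ sends $\widehat Y$ onto $Y'$ and intertwines $\tau$ with $\sigma$. Hence $(\widehat Y,\tau)$ has property ($*$) as well.

We claim that $\tau$ is ergodic. Otherwise, by the Peter--Weyl theorem, there are $n\ge1$ and a nontrivial irreducible unitary representation $\chi$ of $\widehat Y$ that is equivalent to $\chi\circ\tau^n$. Then $\tau^n$ acts on the compact Lie group $Q=\widehat Y/\ker\chi$. Some power of $\tau^n$ acts trivially on the finite group of components of $Q$, so $Q$ is connected by ($*$). Thus $Q$ is the image of the identity component of $\widehat Y$, which lies in the abelian group $(\Gamma^0)^{\bbz}$. So $\chi$ is a character and $\chi\circ\tau^n=\chi$. By ($*$) it is trivial, a contradiction.

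Jaworski's theorem now applies to $\tau$, and projecting to $Y'$ finishes the proof.
\end{proof}

\begin{prop}\label{prop:dc1}
Let $G$ be amenable or non-archimedean. Suppose that the distributionally proximal points are dense, and that $F(x,\delta)=0$ for some proximal $x$ and some $\delta>0$. Then $\{z\colon F(z,\delta')=0\}$ is residual for some $\delta'>0$.
\end{prop}
\begin{proof}
The statement does not depend on the left-invariant compatible metric. So in the non-archimedean case we may assume that $d$ is an ultrametric. We will specify $\delta'$ and verify the hypothesis of Lemma~\ref{lem:baire} with $r=\delta'$ and $c=3\eps$, for every $\eps>0$. Let $O$ be nonempty and open, and let $h\in O$ be distributionally proximal. The following two cases do not depend on $\eps$, $O$ or $h$.

\emph{Case 1: for every $\eta>0$ there is $m\in\bbn$ such that, for every $N\ge m$, some $y$ with $|y|<\eta$ satisfies $|T^ny|>\delta/2$ for all $n\in[m,N]$.}

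Put $\delta'=\delta/4$. Take $\eta$ such that $hy\in O$ whenever $|y|<\eta$. There are infinitely many $N>m/\eps$ with $F_N(h,\delta/4)>1-\eps$. For the corresponding $y$ we have $F_N(hy,\delta/4)<2\eps$.

\emph{Case 2: Case 1 fails.} Then there are $\eta\in(0,\delta)$ and integers $N(m)\ge m$ such that $|y|<\eta$ implies $\min_{m\le n\le N(m)}|T^ny|\le\delta/2$ for every $m$. Applying this to the points $T^ky$ and letting $k\to\omega$, we obtain
\begin{equation}\label{eq:return}
|y|_\omega<\eta\quad\Longrightarrow\quad\min_{m\le n\le N(m)}|T^ny|_\omega\le\delta/2\quad\text{for all }m .
\end{equation}
Put $\delta'=\eta/16$. Choose $N_k\to\infty$ with $F_{N_k}(x,\delta)\to0$, and let $\mu$ be a limit measure for $(N_k)_k$. By \eqref{eq:port} and the invariance of $\mu$, almost every $\omega$ satisfies
\begin{equation}\label{eq:large}
|T^ix|_\omega\ge\delta\qquad\text{for all }i\ge0 .
\end{equation}
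Write $H_q=H_q(h)$, and equip each $H_q$ with the measures of Lemma~\ref{lem:bohr}. The sets
\[
\Omega'_q=\{\omega\colon|(T^ix)a|_\omega\ge\eta/2\text{ for all }i\ge0\text{ and all }a\in H_q\}
\]
increase with $q$ and satisfy $\Omega'_q\subset S^{-1}\Omega'_q$. So $Z=\beta\bbn\setminus\bigcup_q\Omega_q'$ is invariant.

\smallskip
\noindent\textbf{Claim.} If $\omega\in Z$ satisfies \eqref{eq:large}, then $B=\{g\in H_q\colon|g|_\omega\le\eta/8\}$ is thin for every $q$.
\smallskip

Suppose that $B$ is not thin. Either $H_q$ is amenable, or $d$ is an ultrametric and $B$ is a subgroup. So Lemma~\ref{lem:bohr} gives $\pi\colon H_q\to\Gamma$ and $V$ such that $\pi(g)\in V$ implies $|g|_\omega\le\eta/2$. The homomorphism $\theta(g)=(\pi(T^ng))_{n\ge0}$ satisfies $\theta\circ T=\sigma\circ\theta$. Hence Lemma~\ref{lem:compact} applies to the groups $Y_r=\overline{\theta(H_r)}$, $r\ge q$. Fix $r$ as in its conclusion.

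Since $\omega\notin\Omega_r'$, there are $i\ge0$ and $a\in H_r$ with $|(T^ix)a|_\omega<\eta/2$. Choose $u\in Y_r$ with $\pi(a)^{-1}u_0\in V$ and $u_n\to e$. Choose $m$ such that $u_n\in V$ for $n\ge m$. Approximating $u$ by elements of $\theta(H_r)$, we find $s\in H_r$ with
\[
\pi(a^{-1}s)\in V\qquad\text{and}\qquad\pi(T^ns)\in V\quad\text{for }m\le n\le N(m).
\]
The point $y=(T^ix)s$ satisfies $|y|_\omega\le|(T^ix)a|_\omega+|a^{-1}s|_\omega<\eta$. On the other hand, for $m\le n\le N(m)$,
\[
|T^ny|_\omega\ge|T^{n+i}x|_\omega-|T^ns|_\omega\ge\delta-\eta/2>\delta/2 .
\]
This contradicts \eqref{eq:return} and proves the claim.

\smallskip
Now fix $L>1/\eps$, and fix $q$ with $\mu(Z\cup\Omega_q')>1-\eps$. By Lemma~\ref{lem:chain}\,(3) and the proximality of $x$, there are $a\in H_q$ and $i\ge0$ with $(T^ix)a\in O$. By the claim and Lemma~\ref{lem:sep}, there are $w_1,\dots,w_L\in H_q$ that satisfy \eqref{eq:sep} with $\gamma=\eta/8$ and for which all the points $W_l=(T^ix)aw_l$ lie in $O$.

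Let $\Lambda$ be the open set of those $\omega$ for which $|W_l|_\omega\le\delta'$ holds for at most one $l$. It contains $\Omega'_q$, because $aw_l\in H_q$. It also contains $Z$ apart from the set in \eqref{eq:sep}. So $\mu(\Lambda)>1-2\eps$. By \eqref{eq:port} and averaging over $l$, for infinitely many $k$ some $l$ satisfies $F_{N_k}(W_l,\delta')<3\eps$.
\end{proof}

\begin{thm}\label{thm:dc1-dense}
Let $G$ be amenable or non-archimedean. For $T\in\eend(G)$ the following are equivalent:
\begin{enumerate}
\item the distributionally semi-irregular points of type $1$ are dense;
\item the distributionally proximal points are dense, and there is a distributionally semi-irregular point of type $1$;
\item for some $\delta>0$, the distributionally proximal points $z$ with $F(z,\delta)=0$ form a residual set;
\item for some $\delta>0$, $\delta$-scrambled sets of type $1$ are abundant.
\end{enumerate}
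\end{thm}
\begin{proof}
Proposition~\ref{prop:dc1} gives (2)$\Rightarrow$(3), and Lemma~\ref{lem:myc} gives (3)$\Rightarrow$(4). The implications (4)$\Rightarrow$(1)$\Rightarrow$(2) are immediate.
\end{proof}

\begin{thm}\label{thm:dc1}
Let $G$ be amenable or non-archimedean. For $T\in\eend(G)$ the following are equivalent:
\begin{enumerate}
\item there is a distributionally semi-irregular point of type $1$;
\item there is a distributionally chaotic pair of type $1$;
\item there is a $\delta$-scrambled Cantor set of type $1$ for some $\delta>0$;
\item the restriction of $T$ to some closed separable invariant subgroup satisfies the assertions of Theorem~\ref{thm:dc1-dense}.
\end{enumerate}
\end{thm}
\begin{proof}
Again only (1)$\Rightarrow$(4) needs an argument. Let $x$ be as in (1). The subgroup $\widetilde G(x)$ is amenable or non-archimedean, and it satisfies Theorem~\ref{thm:dc1-dense}\,(2) by Lemma~\ref{lem:chain}\,(1).
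\end{proof}

The hypothesis on $G$ enters only through Lemma~\ref{lem:bohr}. We do not know whether it can be dropped.

\begin{ques}
Does Theorem~\ref{thm:dc1} hold for every completely metrizable group?
\end{ques}

\subsection{Distributional extreme chaos of type \texorpdfstring{$1$}{1} for continuous endomorphisms}
In this subsection $G$ is again an arbitrary completely metrizable group.

\begin{thm}\label{thm:ext}
If $T\in\eend(G)$ preserves $\rho$-boundedness, then the following are equivalent:
\begin{enumerate}
\item there is a distributionally irregular point of type $1$;
\item there is a distributionally extremely chaotic pair of type $1$;
\item there is a Cantor set that is distributionally extremely scrambled of type $1$;
\item the distributionally irregular points of type $1$ are residual in some closed $T$-invariant subgroup.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{lem:myc} it suffices to prove (1)$\Rightarrow$(4). Let $x$ be as in (1), and replace $G$ by $\widetilde G(x)$. The distributionally proximal points are then residual. Choose $N_k\to\infty$ with $F^\rho_{N_k}(x,k)\to0$, and let $\mu$ be a limit measure for $(N_k)_k$. We use Lemma~\ref{lem:dich} with $K_\omega=\{g\colon\rho_\omega(g)<\infty\}$. By \eqref{eq:port} and invariance, for almost every $\omega$ no point $T^ix$ lies in $K_\omega$.

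Let $O$ be nonempty and open, and let $M,\eps>0$ and $L>1/\eps$. Take $q$ with $\mu(Z(x)\cup\Omega_q(x))>1-\eps$. By Lemmas~\ref{lem:chain} and \ref{lem:walk}--\ref{lem:dich}, there are $i\ge0$ and $a,w_1,\dots,w_L\in H_q(x)$ such that all the points $W_l=(T^ix)aw_l$ lie in $O$ and \eqref{eq:sep} holds with $Z=Z(x)$ and $B_\omega=K_\omega$.

For almost every $\omega\in\Omega_q(x)$ no $W_l$ lies in $K_\omega$. For $\omega\in Z(x)$ outside the set in \eqref{eq:sep}, at most one does. So the open set on which $\rho_\omega(W_l)\le M$ holds for at most one $l$ has measure greater than $1-2\eps$. By \eqref{eq:port} and averaging, for infinitely many $k$ some $l$ satisfies $F_{N_k}^\rho(W_l,M)<3\eps$. By Lemma~\ref{lem:baire} the distributionally unbounded points are residual.
\end{proof}

Without the hypothesis on $T$ the theorem fails, even for a Polish group that is both abelian and non-archimedean.

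\begin{exam}\label{ex:ext}
Choose positive integers $c_1<s_1<t_1<c_2<\cdots$ such that $s_k/2^{c_k}$, $t_k/s_k$ and $c_{k+1}/t_k$ tend to infinity. Put $J=\bigcup_k[c_k,t_k]$ and $b_j=2^{-\dist(j,J)}$. Let
\[
G=\{g\in(\bbz/3\bbz)^{\bbn_0}\colon b_j\mathbf 1_{g_j\ne0}\to0\},\qquad|g|=\max_jb_j\mathbf 1_{g_j\ne0}.
\]
This is a Polish group, and the forward shift $T$ satisfies $|Tg|\le2|g|$.

On each interval $[s_k,t_k]$ choose signs $\xi_j=\pm1$ following a de Bruijn sequence of order $c_k$. Thus the signs have period $2^{c_k}$, and every word of length $c_k$ occurs once per period. Put
\[
\chi_k(g)=\sum_{j=s_k}^{t_k}\xi_jg_j\in\bbz/3\bbz,\qquad\rho(g)=\max\bigl(\{0\}\cup\{k\colon\chi_k(g)\ne0\}\bigr).
\]
Each $g\in G$ has finitely many nonzero coordinates in $J$, and none if $|g|<1$. So $\rho(g-g')$ is a continuous invariant pseudometric. The first unit vector $x$ satisfies $|T^nx|=b_n$, and $\rho(T^nx)=k$ for $n\in[s_k,t_k]$. Hence $x$ is distributionally irregular of type $1$.

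Now let $g$ have at least two nonzero coordinates. There is $k_0$ such that, for $k\ge k_0$, two of them lie below $c_k$ and $g$ vanishes on $[c_k,t_k]$. For such $k$ we have $\chi_k(T^ng)=0$ unless $s_k-c_k<n\le t_k$. Moreover,
\[
\chi_k(T^ng)=\sum_{i<c_k}\xi_{n+i}g_i\qquad\text{for }s_k\le n\le t_k-c_k .
\]
Since $\pm1\pm1$ takes every value modulo $3$, this sum vanishes for at least a quarter of the times in each period. So for $s_k-c_k<N\le s_{k+1}-c_{k+1}$ and large $k$,
\[
\card\{n\le N\colon\rho(T^ng)\ge k_0\}\le t_{k-1}+2c_k+2^{c_k}+\tfrac34N=\bigl(\tfrac34+o(1)\bigr)N .
\]
Thus $g$ is not distributionally unbounded. Any two points of an extremely scrambled set of type $1$ therefore differ in exactly one coordinate, and such a set has at most three points.
\end{exam}

\section{Chaos for continuous linear operators}\label{sec:lin}

The scalar field $\bbk$ is $\mathbb R$ or $\mathbb C$.

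\subsection{Distributional chaos on Fr\'echet spaces}
In view of \cite[Theorem~2]{BBPW}, one might hope to reach type $1$ in Theorems~\ref{thm:half-dense} and~\ref{thm:half}. The following elementary example, which may be known to specialists, rules this out.

\begin{exam}\label{ex:frechet}
For $m,k\in\bbn$ and $0\le j<k!$, let $a_m(k,j)=4^k$ if $j\ge2^{-m}k!$, and $a_m(k,j)=1$ otherwise. Let $X$ be the Fr\'echet space of scalar families $v=(v_{k,j})$ with
\[
p_m(v)=\sum_{k,j}a_m(k,j)|v_{k,j}|<\infty\qquad\text{for all }m .
\]
On the unit vectors define $Te_{k,j}=e_{k,j+1}$ if $j+1<k!$, and $Te_{k,k!-1}=0$. If $n\le2^{-m-1}k!$ and $j+n<k!$, then $a_m(k,j+n)\le a_{m+1}(k,j)$. For $n=1$ this applies to all but finitely many $k$, so $T$ is continuous. For $n$ outside $E_m=\bigcup_k(2^{-m-1}k!,\,k!)$ it gives
\[
p_m(T^nv)\le\sum_{k\colon k!>n}\sum_ja_{m+1}(k,j)|v_{k,j}|,
\]
and the right side tends to zero as $n\to\infty$. The complement of $E_m$ has upper density $1$ and lower density $2^{-m-1}$. Every neighborhood of $0$ contains a ball of some $p_m$. So every $v\in X$ is distributionally proximal and satisfies $F(v,r)>0$ for all $r>0$. In particular there is no chaotic pair of type $1$.

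The vector $v=\sum_k2^{-k}e_{k,0}$ satisfies $p_1(T^nv)\ge2^k$ for $k!/2\le n<k!$, so it is not distributionally asymptotic. Hence $T$ satisfies all the assertions of Theorem~\ref{thm:half-dense}.
\end{exam}

\subsection{Irregular manifolds in Hilbert space}
Here $d$ and $\rho$ are both the norm metric. An \emph{irregular manifold} is a subspace whose nonzero vectors $f$ satisfy $\liminf_n\|T^nf\|=0$ and $\limsup_n\|T^nf\|=\infty$. The results \cite[Theorem~3.36 and Propositions~4.30, 5.39 and~5.40]{JL} produce dense manifolds of irregular vectors of the various kinds. They assume that the corresponding asymptotic cell of $0$ is dense. The next theorem shows that dense chaos is not enough for any of these conclusions.

Our obstruction is a two-dimensional quotient in which one direction forces orbits to infinity. Finite-dimensional quotients of this kind occur in Aug\'e's construction~\cite{Au}, and L\'opez-Mart\'\i nez and Menet~\cite{LM} used one to exclude dense subspaces of recurrent vectors. For sequences of operators see \cite[Theorem~4.2]{AS}.

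\begin{thm}\label{thm:hilbert}
For every $\lambda>1$ there is an operator $T$ on a separable infinite-dimensional Hilbert space $X$, with $\|T\|\le\lambda$, such that:
\begin{enumerate}
\item the vectors that are both mean irregular and distributionally irregular of type $1$ form a residual set;
\item every subspace whose closure has finite codimension contains a vector $f$ with $\|T^nf\|\to\infty$.
\end{enumerate}
In particular, $T$ has a dense set that is Li-Yorke, mean Li-Yorke and distributionally scrambled of type $1$, but it has no dense irregular manifold.
\end{thm}
\begin{proof}
\emph{The space.} We work with pairs $f=(f_1,f_2)$ of formal power series in $z$, and write $f[n]$ for the coefficient of $z^n$. For a polynomial $p$ put $|p|_\lambda=\sum_n\lambda^n|p[n]|$. This norm is submultiplicative. Let $v_k=(p_k,q_k)$, $k\ge1$, list all pairs of polynomials with $q_k(0)\ne0$ and with coefficients in a fixed countable dense subfield of $\bbk$, each pair infinitely often. Define
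\[
D_kf=\frac{q_kf_1-p_kf_2}{q_k(0)},\qquad c_k=k\,\frac{|p_k|_\lambda+|q_k|_\lambda}{|q_k(0)|}.
\]
Then $D_k(zf)=zD_kf$ and $D_kv_k=0$. Choose even positive integers $m_1<m_2<\cdots$ with
\begin{equation}\label{eq:mk}
c_k\lambda^{-m_k/2}\le2^{-k},\qquad m_{k+1}\ge k\,m_k\Bigl(1+\sum_{i<k}c_i\Bigr).
\end{equation}
Put $I_k=\{m_k,\dots,m_{k+1}-1\}$ and $w_k(n)=k\lambda^{-\dist(n,I_k)}$. Define $\|f\|^2=\sum_{k\ge0}\|f\|_k^2$, where
\[
\|f\|_0^2=\sum_{n\ge0}\lambda^{-2n}|f[n]|^2,\qquad\|f\|_k^2=\sum_{n\ge0}w_k(n)^2\,|(D_kf)[n]|^2\quad(k\ge1).
\]
The coefficients are continuous for this norm. By Fatou's lemma, the pairs of finite norm form a Hilbert space. Since $w_k(n+1)\le\lambda w_k(n)$, we have $\|zf\|\le\lambda\|f\|$. For a pair $f$ of polynomials and $C_f=|f_1|_\lambda+|f_2|_\lambda$, we likewise get
\begin{equation}\label{eq:poly}
\|z^nf\|_0\le C_f\lambda^{-n},\qquad\|z^nf\|_k\le w_k(n)\,|D_kf|_\lambda\le C_fc_k\lambda^{-\dist(n,I_k)} .
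\end{equation}
By \eqref{eq:mk} and \eqref{eq:poly} with $n=0$, pairs of polynomials have finite norm. Let $X$ be their closure, and let $Tf=zf$. The vectors $v_k$ are dense in the finite-dimensional space of pairs of any bounded degree, and hence in $X$.

\emph{Proof of (2).} Suppose that the first nonzero coefficient of $f\in X$ is $f[s]=(1,0)$. Then $(D_kf)[s]=1$ for every $k$. So $\|T^nf\|\ge k$ whenever $n+s\in I_k$, and $\|T^nf\|\to\infty$.

Let $Y$ be a subspace whose closure has finite codimension $c$. The map $f\mapsto(f[0],\dots,f[c])$ is a continuous surjection from $X$ onto $\bbk^{2c+2}$. So the image of $Y$ has dimension at least $c+2$. This dimension is the sum of the dimensions of the $c+1$ spaces
\[
\{f[s]\colon f\in Y,\ f[0]=\dots=f[s-1]=0\},\qquad0\le s\le c .
\]
One of them is therefore $\bbk^2$, and $Y$ contains a vector whose first nonzero coefficient is $(1,0)$.

\emph{Proof of (1).} Let $v=v_k$, $N=m_{k+1}/2$ and $\kappa=\sum_{n\ge1}\lambda^{-n}$. We bound $\|T^nv\|$ by $\sum_{i\ge0}\|z^nv\|_i$ and use \eqref{eq:poly}. The term $i=k$ vanishes. For $1\le i<k$ we have $\sum_{n\ge1}\lambda^{-\dist(n,I_i)}\le m_k+\kappa$. For $i>k$ and $n\le N$ we have $\dist(n,I_i)\ge m_i/2$. Hence \eqref{eq:mk} gives
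\[
\frac1N\sum_{n=1}^N\|T^nv\|\le C_v\Bigl(\frac{m_k+\kappa}{N}\Bigl(1+\sum_{i<k}c_i\Bigr)+\sum_{i>k}2^{-i}\Bigr)\le C_v\Bigl(\frac{2(1+\kappa)}{k}+2^{-k}\Bigr).
\]
Each $v$ in the list occurs for infinitely many $k$, so it is mean proximal. Thus the mean proximal vectors form a dense $G_\delta$ set. They are distributionally proximal by Markov's inequality.

The constant pair $u=(1,0)$ satisfies $\|T^nu\|\to\infty$. Let $O$ be nonempty and open, and let $M>0$ and $L\in\bbn$. Choose $L$ distinct points of $O$ on a line parallel to $u$. For large $n$, at most one of them is mapped by $T^n$ into the closed ball of radius $M$ about $0$. So for every large $N$ one of them satisfies $F_N(\,\cdot\,,M)<2/L$. By Lemma~\ref{lem:baire} the distributionally unbounded vectors are residual. Each such vector $f$ has $\limsup_NA_N(f)=\infty$, and (1) follows.

The final assertion follows from (1), (2) and Lemma~\ref{lem:myc}.
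\end{proof}

\end{document}
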